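\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\nor}[2]{\left\|#1\right\|_{#2}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Homogenization of pathwise Hamilton--Jacobi equations\\ by splitting the action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Seeger's homogenization theorem for convex
Hamilton--Jacobi equations driven by one continuous signal, including the error
estimates and the underlying well-posedness theorem. Sub- and super-solutions
are characterized by the monotonicity in time of their Lax--Oleinik transforms.
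Splitting the minimal action at an intermediate point then gives uniqueness,
stability in the path and equicontinuity in a single step, with constants
independent of the scale of the medium.
\end{abstract}

\section{Introduction}

We consider the limit $\eps\to0$ in the problem
\begin{equation}\label{E:main}
 du^\eps+H(Du^\eps,x/\eps)\cdot dW=0\quad\text{in }\RR^d\times(0,\infty),
 \qquad u^\eps(\cdot,0)=u_0\quad\text{on }\RR^d.
\end{equation}
Here $u_0\in BUC(\RR^d)$, the signal $W:[0,\infty)\to\RR$ is merely continuous,
and the Hamiltonian is convex in the gradient and periodic or random in space.
The expected limit solves
\begin{equation}\label{E:limit}
 d\ol u+\ol H(D\ol u)\cdot dW=0\quad\text{in }\RR^d\times(0,\infty),
 \qquad \ol u(\cdot,0)=u_0\quad\text{on }\RR^d.
\end{equation}

For $C^1$ signals these are equations in the Crandall--Lions sense \cite{CIL}.
For continuous signals, Lions and Souganidis \cite{LS1,LS2} introduced two
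interpretations. One extends the solution map by continuity from smooth paths.
The other, that of pathwise viscosity solutions, tests against smooth solutions
of the equation itself. Convex Hamiltonians depending on $x$ were treated by
Friz, Gassiat, Lions and Souganidis \cite{FGLS} in the quadratic case, by Seeger
\cite{Se} in the homogeneous case, and by Lions and Souganidis in general; see
the survey \cite{So}.

We reprove the following two results, which are Theorems 1.1 and 1.2 of
\cite{Se}. The hypotheses are listed in Section \ref{S:assumptions}. The
quantitative forms, Theorems A.1 and 5.1 of \cite{Se}, are Theorems
\ref{T:wellposed} and \ref{T:homog} below, together with Proposition
\ref{P:equivalence}.

\begin{theorem}\label{IT:wellposed}
Assume \eqref{A:H}. For all $\eps>0$, $u_0\in BUC(\RR^d)$ and continuous $W$,
problem \eqref{E:main} has exactly one pathwise viscosity solution. Its moduli
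of continuity with respect to $W$ and to $x$ depend only on the modulus of $u_0$
and on the growth of $H$.
\end{theorem}

\begin{theorem}\label{IT:homog}
Assume \eqref{A:H} and \eqref{A:rate}. There is $\ol H:\RR^d\to\RR$ such that,
for all $u_0\in BUC(\RR^d)$ and continuous $W$, $u^\eps$ converges locally
uniformly to the solution $\ol u$ of \eqref{E:limit}. The convergence is uniform
over initial data with a common Lipschitz bound.
\end{theorem}

In \cite{Se}, the minimal action is first shown to be semiconcave, and $C^1$
near the diagonal. Uniqueness is proved by doubling the time variable, and
stability by a separate argument that doubles the space variables twice. The
limit equation is handled with inf-sup formulas for $\ol H$ and the theory of
\cite{LS2}. The shortest route to stability that we know of is due to Gassiat,
Gess, Lions and Souganidis \cite[Section 2]{GGLS}. They prove a cancellation
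lemma, deduce monotonicity with respect to the path by induction over
partitions, prove equicontinuity separately, and then trap one path between two
shifts of another. This extends the solution map, but does not address the
uniqueness of pathwise viscosity solutions.

Here the uniqueness, stability and equicontinuity arguments are all replaced by
the one identity \eqref{E:split}. We use no penalization in space and no
differentiability or semiconcavity of the action. The facts needed about the
limit equation follow by letting $\eps\to0$.

Several ingredients are borrowed. The inequalities \eqref{E:cancel} are
\cite[Lemma 2.1]{GGLS}; see also \cite{BCJS}. The quantity in Proposition
\ref{P:comparison} is the one estimated in \cite{FGLS,Se}. A short-range version
of the monotonicity in Definition \ref{D:LO} is a step in the proof of
\cite[Proposition A.1]{Se}. The interpolation of $W$ and the telescoping in
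Section \ref{S:homog} follow \cite{Se}. The Appendix uses Calabi's barrier trick
\cite{Ca} and a device for vanishing gradients from level set equations
\cite{CGG,BG}. What we add is the use of the monotonicity as a characterization
of solutions, and the proof of comparison by splitting. The other results of
\cite{Se}, on regularized signals and on several signals, are not discussed.

Section \ref{S:strategy} explains the idea and Section \ref{S:assumptions} lists
the assumptions. Section \ref{S:prelim} constructs the solutions and Section
\ref{S:homog} proves homogenization. The Appendix shows that these solutions are
exactly the pathwise viscosity solutions.

\medskip
\noindent{\bf Notation.} $BUC$ denotes the bounded uniformly continuous
functions, $\nor{f}{E}=\sup_E|f|$, and $\nor{Df}{\infty}$ is the Lipschitz
constant of $f$. The least modulus of continuity of $f$ is $\omega_f$, and that
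of $W$ on $[0,T]$ is $\omega_{W,T}$. We write $u(t)$ for $u(\cdot,t)$, $B_r$ for
the closed ball of radius $r$ about $0$, and $q'=q/(q-1)$. The relation
$A\lesssim_L B$ means $A\le CB$, with $C$ depending only on $L$ and the constants
in the assumptions. All functions on $\RR^d\times[0,\infty)$ are taken to be
bounded on $\RR^d\times[0,T]$ for every $T$.

\section{The difficulty and the strategy}\label{S:strategy}

If $W$ is monotone on finitely many intervals, the solution is a finite
composition of classical solution operators, each of which homogenizes. To reach
continuous paths one needs an estimate in terms of the uniform distance between
paths that does not depend on $\eps$. Estimates that use derivatives of $H$ in
$x$ are lost as $\eps\to0$.

Let $S(b)$, $b\in\RR$, solve $U_\sigma+H(DU,x)=0$ over the signed time $b$. For
a smooth solution $u$, the function $S(k-W_t)u(t)$ would not depend on $t$. For
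a nonsmooth solution it is still monotone in $t$: it decreases while $W>k$ and
increases while $W<k$. To compare two solutions, we apply a decreasing transform
to one and an increasing transform to the other. By dynamic programming, the
supremum of the difference does not depend on how the total time is shared
between the two transforms. So $k$ can be chosen anew near each instant, and the
oscillations of the path play no role.

\section{Assumptions}\label{S:assumptions}

\subsection{The Hamiltonian}
Let $H(p,y)$ be convex in $p$, with Legendre transform $H^*(\xi,y)$. As in
\cite[(3.4) and (A.2)]{Se}, we assume that, for some $q>1$ and $0<c_0\le C_0$,
\begin{equation}\label{A:H}
\begin{cases}
 H^*(\lambda\xi,y)=\lambda^qH^*(\xi,y)\text{ for }\lambda>0,\qquad
 c_0|\xi|^q\le H^*(\xi,y)\le C_0|\xi|^q,\\
 \text{on each set }\{1/R\le|\xi|\le R\}\times\RR^d,\ H^*\text{ is $C^2$ with
 bounded derivatives}\\
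 \text{and }D^2_\xi H^*\text{ is uniformly positive definite.}
\end{cases}
\end{equation}
By duality, $H$ has the same properties with exponent $q'$. In particular
$H(0,\cdot)=0$ and $D_pH$ is continuous. Note that $H(p,y/\eps)$ satisfies
\eqref{A:H} with the same $q$, $c_0$ and $C_0$.

\subsection{Homogenization rates}
For $a\ge0$, let $S^\eps(\pm a)$ be the solution operators at time $a$ of
$U_t\pm H(DU,x/\eps)=0$. Given continuous $\ol H_\pm:\RR^d\to\RR$, let
$\ol S(\pm a)$ be those of $U_t+\ol H_\pm(DU)=0$. Put $R_\tau=\RR^d$ in the
periodic setting and $R_\tau=B_\tau$ in the random setting. The hypothesis
\cite[(3.8)]{Se} is that there are $\ol H_\pm$, $\beta>0$ and $\eps_0(L)>0$ such
that
\begin{equation}\label{A:rate}
 \nor{S^\eps(b)f-\ol S(b)f}{R_\tau}\lesssim_L(1+\tau)\eps^\beta
\end{equation}
whenever $f$ is bounded, $\nor{Df}{\infty}\le L$, $|b|\le\tau$ and
$0<\eps<\eps_0(L)$. In the random setting we fix a realization for which this
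holds.

We use the classical theory of $U_t+G(DU)\dot Z_t=0$ for continuous $G$ and
$Z\in C^1$ \cite{CIL,I}. Uniformly continuous data have unique uniformly
continuous viscosity solutions. The solution operators are contractions in the
supremum norm and do not increase Lipschitz constants. Solutions are stable under
locally uniform convergence of $U$ and $\dot Z$.

\section{Preliminary results}\label{S:prelim}

In this section $\eps=1$ and $S=S^1$. The estimates involve only $q$, $c_0$ and
$C_0$, so they hold unchanged for every $\eps$.

\subsection{The Lax--Oleinik operators}
For $a>0$, the minimal action is
\[
 \ell_a(y,x):=\inf\Big\{\int_0^aH^*(\dot\gamma,\gamma)\,d\sigma:\
 \gamma\text{ Lipschitz},\ \gamma(0)=y,\ \gamma(a)=x\Big\}.
\]
Jensen's inequality and the straight segment give
\begin{equation}\label{E:growth}
 c_0a^{1-q}|x-y|^q\le\ell_a(y,x)\le C_0a^{1-q}|x-y|^q,
\end{equation}
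and cutting and joining curves gives
\begin{equation}\label{E:dpp}
 \ell_{a+b}(y,x)=\inf_z\big(\ell_a(y,z)+\ell_b(z,x)\big).
\end{equation}
For $f\in BUC(\RR^d)$, the Lax--Oleinik formula \cite{L} says that
\begin{equation}\label{E:LO}
 S(a)f(z)=\inf_y\big(f(y)+\ell_a(y,z)\big),\qquad
 S(-a)f(z)=\sup_x\big(f(x)-\ell_a(z,x)\big),
\end{equation}
and that $(z,b)\mapsto S(b)f(z)$ is bounded and uniformly continuous. We use
\eqref{E:LO}, with $S(0)f=f$, to define $S(b)f$ for every bounded $f$. These
operators are order-preserving contractions, and $S(b)S(b')=S(b+b')$ when
$bb'\ge0$. Directly from \eqref{E:LO},
\begin{equation}\label{E:cancel}
 S(-a)S(a)f\le f\le S(a)S(-a)f.
\end{equation}

Call a continuous path \emph{piecewise monotone} if every bounded interval
splits into finitely many intervals on which it is monotone. The
\emph{elementary solution} for such a path $W$ starts from $u_0$ and satisfies
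$u(t)=S(W_t-W_s)u(s)$ whenever $W$ is monotone on $[s,t]$. It belongs to
$BUC(\RR^d\times[0,T])$ for all $T$.

\begin{definition}\label{D:LO}
Let $W$ be continuous. A function $u$ is a \emph{Lax--Oleinik sub-solution} for
$W$ if, for every $k\in\RR$, the map $t\mapsto S(k-W_t)u(t)$ is pointwise
nonincreasing on each interval where $W>k$. It is a \emph{Lax--Oleinik
super-solution} if this map is nondecreasing on each interval where $W<k$, and a
\emph{Lax--Oleinik solution} if it is both.
\end{definition}

\begin{lemma}\label{L:elementary}
Elementary solutions are Lax--Oleinik solutions.
\end{lemma}

\begin{proof}
Let $W$ be monotone and greater than $k$ on $[s,t]$. Put $a=W_t-k>0$ and
$b=W_t-W_s<a$. We need $S(-a)S(b)\le S(b-a)$. This is an equality if $b\le0$. If
$b>0$, then $S(-a)S(b)=S(b-a)S(-b)S(b)\le S(b-a)$ by \eqref{E:cancel}. The case
$W<k$ uses the other half of \eqref{E:cancel} in the same way.
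\end{proof}

\subsection{The comparison principle}

\begin{proposition}\label{P:comparison}
Let $u$ be a Lax--Oleinik sub-solution for $W$, let $v$ be a Lax--Oleinik
super-solution for $Z$, and let $a\in\RR$. On every interval where $a+W-Z>0$, the
function
\[
 G(t):=\sup_{x,y}\big(u(x,t)-v(y,t)-\ell_{a+W_t-Z_t}(y,x)\big)
\]
is nonincreasing.
\end{proposition}

\begin{proof}
Fix $t_0$ in the interval and choose $k$ with $Z_{t_0}-a<k<W_{t_0}$. For $t$ near
$t_0$, both $W_t-k$ and $k+a-Z_t$ are positive, and their sum is $a+W_t-Z_t$. By
\eqref{E:dpp} and \eqref{E:LO},
\begin{equation}\label{E:split}
 G(t)=\sup_z\Big(S(k-W_t)u(t)-S(k+a-Z_t)v(t)\Big)(z).
\end{equation}
The first term is nonincreasing in $t$ and the second is nondecreasing. So $G$ is
nonincreasing near each $t_0$, and therefore on the whole interval.
\end{proof}

\subsection{Existence and estimates}
For $u_0\in BUC(\RR^d)$, set $\theta(0)=0$ and
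\[
 \theta(a):=\sup_{r\ge0}\big(\omega_{u_0}(r)-c_0a^{1-q}r^q\big),\qquad a>0.
\]
This function is nondecreasing. It is continuous, because it is convex in
$a^{1-q}$ and tends to $0$ with $a$.

\begin{theorem}\label{T:wellposed}
Assume \eqref{A:H}. For each $u_0\in BUC(\RR^d)$ and continuous $W$ there is
exactly one Lax--Oleinik solution $u$ with $u(0)=u_0$, and
$u\in BUC(\RR^d\times[0,T])$ for all $T$. If $v$ is the solution with datum $v_0$
and path $Z$, where $Z_0=W_0$, then
\begin{align}
 \nor{u(t)-v(t)}{\infty}&\le\nor{u_0-v_0}{\infty}
   +\theta\big(\nor{W-Z}{[0,t]}\big),\label{E:stability}\\
 |u(x,t)-u(y,t)|&\le\inf_{a>0}\big(C_0a^{1-q}|x-y|^q+\theta(a)\big).
   \label{E:modulus}
\end{align}
\end{theorem}

\begin{proof}
Let $u,v$ be any Lax--Oleinik solutions with these data, and let
$a>\nor{W-Z}{[0,t]}$. Proposition \ref{P:comparison} and \eqref{E:growth} give
$G(t)\le G(0)\le\nor{u_0-v_0}{\infty}+\theta(a)$, and the same holds with $u$ and
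$v$ interchanged. Taking $x=y$ in $G(t)$ proves \eqref{E:stability}, and hence
uniqueness. Taking $v=u$ and $Z=W$ proves \eqref{E:modulus}.

For existence, let piecewise linear paths $W^n$ with $W^n_0=W_0$ converge locally
uniformly to $W$. By Lemma \ref{L:elementary} and \eqref{E:stability}, their
elementary solutions $u^n$ converge uniformly on each $\RR^d\times[0,T]$ to some
$u$. Since $S(k-W^n_t)u^n(t)\to S(k-W_t)u(t)$, the inequalities in Definition
\ref{D:LO} pass to the limit.
\end{proof}

If $\nor{Du_0}{\infty}\le L$, then $\theta(a)\le CL^{q'}a$ with $C=C(q,c_0)$.
Choosing $a=L^{1-q'}|x-y|$ in \eqref{E:modulus} gives
\begin{equation}\label{E:Lip}
 \nor{Du(t)}{\infty}\le(C+C_0)L.
\end{equation}

Proposition \ref{P:equivalence} shows that Lax--Oleinik solutions and pathwise
viscosity solutions coincide. Together with Theorem \ref{T:wellposed}, it proves
Theorem \ref{IT:wellposed}.

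\section{Homogenization}\label{S:homog}

Let $u^\eps$ be the solution of \eqref{E:main}. As in \cite{Se}, the solution
$\ol u$ of \eqref{E:limit} is defined by continuous extension from $C^1$ paths.
Lemma \ref{L:limit} shows that this extension exists for $\ol H:=\ol H_+$.

If $W$ is constant on $[0,T]$, then $u^\eps=\ol u=u_0$ there. Otherwise let
$\chi_{W,T}$ be the inverse of $s\mapsto s\,\omega_{W,T}(s)$, and put
\[
 \psi_T(s):=\begin{cases}
  \omega_{W,T}\big(\chi_{W,T}(Ts)\big)&\text{in the periodic setting,}\\
  \omega_{W,T}\big(Ts^{1/2}\big)&\text{in the random setting.}
 \end{cases}
\]

\begin{theorem}\label{T:homog}
Assume \eqref{A:H} and \eqref{A:rate}. For all $u_0\in BUC(\RR^d)$, continuous $W$
and $T>0$, we have $\nor{u^\eps-\ol u}{R_T\times[0,T]}\to0$ as $\eps\to0$. If
$L>0$, $T\ge1$ and $W$ is not constant on $[0,T]$, then
\begin{equation}\label{E:rate}
 \limsup_{\eps\to0}\ \sup_{\nor{Du_0}{\infty}\le L}\
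 \frac{\nor{u^\eps-\ol u}{R_T\times[0,T]}}{\psi_T(\eps^\beta)}\lesssim_L1.
\end{equation}
\end{theorem}

For a piecewise monotone path $Z$, let $u^\eps_Z$ and $\ol u_Z$ be the elementary
solutions built from $S^\eps$ and $\ol S$, with datum $u_0$.

\begin{lemma}\label{L:telescope}
Let $\nor{Du_0}{\infty}\le L$, $T\ge1$ and $\eps<\eps_0(L)$. Suppose that on
$[0,T]$ the path $Z$ has $N$ intervals of monotonicity and total variation $V$.
Then
\[
 \nor{u^\eps_Z-\ol u_Z}{R_T\times[0,T]}\lesssim_L\mathcal E\eps^\beta,\qquad
 \mathcal E:=\begin{cases}
  N+V&\text{in the periodic setting,}\\
  N(T+V)&\text{in the random setting.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
Given $t\le T$, split $[0,t]$ into at most $N$ intervals of monotonicity
$[t_{j-1},t_j]$, with increments $b_j$. Put $f_j=u^\eps_Z(t_j)$ and
$g_j=\ol u_Z(t_j)$. Then $\nor{Dg_j}{\infty}\le L$ and
\[
 f_j-g_j=\big(S^\eps(b_j)f_{j-1}-S^\eps(b_j)g_{j-1}\big)
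        +\big(S^\eps(b_j)g_{j-1}-\ol S(b_j)g_{j-1}\big).
\]
In the periodic setting, contraction and \eqref{A:rate} show that step $j$ adds at
most $C_L(1+|b_j|)\eps^\beta$ to the error. Summing over $j$ gives the claim.

In the random setting, $f_{j-1}$ and $g_{j-1}$ have Lipschitz constants
$\lesssim_L1$, by \eqref{E:Lip}. By \eqref{E:growth}, when $S^\eps(b_j)$ acts on
them, only points within distance $\kappa|b_j|$ of $z$ matter in \eqref{E:LO},
where $\kappa\lesssim_L1$. Hence
\[
 \nor{f_j-g_j}{B_r}\le\nor{f_{j-1}-g_{j-1}}{B_{r+\kappa|b_j|}}
   +C_L(1+r+|b_j|)\eps^\beta .
\]
Iterate backward from $r=T$. The radii never exceed $T+\kappa V$, and the claim
follows.
\end{proof}

\begin{lemma}\label{L:limit}
We have $\ol H_-=-\ol H_+$. The map $(u_0,Z)\mapsto\ol u_Z$ has a unique
continuous extension to continuous paths. The extension satisfies
\eqref{E:stability}, and for $C^1$ paths it is the viscosity solution of
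\eqref{E:limit}.
\end{lemma}

\begin{proof}
By Lemma \ref{L:telescope}, $u^\eps_Z\to\ol u_Z$ locally uniformly for Lipschitz
data, and so by contraction for all data in $BUC(\RR^d)$. Therefore
\eqref{E:cancel} holds for $\ol S$ and \eqref{E:stability} holds for $\ol u_Z$.
The latter gives the extension.

Apply \eqref{E:cancel} for $\ol S$, with $a=1$, to the truncation of $p\cdot x$ at
the levels $\pm n$. As $n\to\infty$, both outer terms tend to
$p\cdot x-\ol H_+(p)-\ol H_-(p)$, by stability and uniqueness. Thus
$\ol H_+(p)+\ol H_-(p)=0$.

For a polynomial $Z$, a change of time on each interval of monotonicity now shows
that $\ol u_Z$ is the viscosity solution of $U_t+\ol H(DU)\dot Z_t=0$. Polynomials
are dense in $C^1([0,T])$, so the last claim follows by stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:homog}]
By contraction and the density of Lipschitz data, it suffices to prove
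\eqref{E:rate}. For every piecewise monotone $Z$ with $Z_0=W_0$, estimate
\eqref{E:stability} and the two lemmas give
\begin{equation}\label{E:master}
 \nor{u^\eps-\ol u}{R_T\times[0,T]}\lesssim_L\nor{W-Z}{[0,T]}+\mathcal E\eps^\beta .
\end{equation}
Write $\omega=\omega_{W,T}$, and let $Z$ interpolate $W$ linearly on $[0,T]$ with
step $\eta\le T$. Then $\nor{W-Z}{[0,T]}\le\omega(\eta)$, $N\le2T/\eta$ and
$V\le N\omega(\eta)$.

In the periodic setting take $\eta=\chi_{W,T}(T\eps^\beta)$. Once
$\omega(\eta)\le1$, the right side of \eqref{E:master} is at most
$\omega(\eta)+4T\eps^\beta/\eta=5\omega(\eta)$.

In the random setting take $\eta=T\eps^{\beta/2}$. The right side of
\eqref{E:master} is then at most $5\omega(\eta)+2\eta$. From
$|W_t-W_s|\le(1+|t-s|/\eta)\,\omega(\eta)$ we see that
$\liminf_{\eta\to0}\omega(\eta)/\eta$ is at least the Lipschitz constant of $W$ on
$[0,T]$. If this constant is infinite, then $\eta=o(\omega(\eta))$ and we are done.

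If it is finite, a different $Z$ keeps the constant in \eqref{E:rate} independent
of $W$. Now $\delta:=\omega(\eta)$ is comparable to $\eps^{\beta/2}$, with
constants depending on $W$ and $T$. Let $Z$ start at $W_0$ and move only when this
is necessary to keep $|W-Z|\le\delta$ (the play operator \cite{KP}). When $Z$
moves, it moves with $W$. Before each change of direction it rests while $W$
travels $2\delta$. So $V+2\delta(N-1)\le V_W$, where $V_W$ is the variation of $W$
on $[0,T]$. Variation is lower semicontinuous under uniform convergence, so
$V\to V_W$ and $N\delta\to0$. Hence
$\mathcal E\eps^\beta=o(\eps^\beta/\delta)=o(\delta)$, and \eqref{E:master} gives
\eqref{E:rate}.
\end{proof}

\appendix
\section{Pathwise viscosity solutions}

We again take $\eps=1$ and assume \eqref{A:H}. The Lions--Souganidis test
functions are obtained by inserting $\sigma=W_t$ into classical solutions of
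\begin{equation}\label{E:classical}
 U_\sigma+H(DU,x)=0.
\end{equation}

\begin{definition}\label{D:visc}
A lower semicontinuous function $v$ is a \emph{pathwise viscosity super-solution}
if $\zeta'(t_0)\ge0$ whenever $v(x,t)-U(x,W_t)-\zeta(t)$ has a local minimum at
$(x_0,t_0)$, where $t_0>0$, $\zeta$ is $C^1$, and $U$ is a $C^1$ solution of
\eqref{E:classical} near $(x_0,W_{t_0})$. Sub-solutions are upper semicontinuous
and satisfy $\zeta'(t_0)\le0$ at local maxima. A solution is both.
\end{definition}

Local $C^1$ test functions are the ones used in the uniqueness proof of \cite{Se}.
Section \ref{S:global} shows that requiring global $C^2$ test functions changes
nothing.

\begin{proposition}\label{P:equivalence}
A lower (upper) semicontinuous function is a pathwise viscosity super-solution
(sub-solution) if and only if it is a Lax--Oleinik super-solution (sub-solution).
\end{proposition}

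\subsection{A barrier for the action}
We recall some standard facts from the calculus of variations; see \cite{CS}. By
homogeneity, $\ell_a(y,x)$ equals $a^{1-q}$ times the $q$-th power of the distance
with length element $(H^*)^{1/q}$. So it is continuous in $(a,y,x)$, and it is
attained by a curve $\gamma$ along which $H^*(\dot\gamma,\gamma)$ is constant. If
$y\ne x$, the velocity stays in a compact subset of $\RR^d\setminus\{0\}$, where
$H^*$ is $C^2$. Then $\gamma$ and its momentum $p=D_\xi H^*(\dot\gamma,\gamma)\ne0$
solve Hamilton's equations
\[
 \dot X=D_pH(P,X),\qquad \dot P=-D_yH(P,X).
\]
Their flow $(X,P)(\sigma;z,p)$ is $C^1$ for $p\neq0$.

\begin{lemma}\label{L:barrier}
Let $y_0\ne x$ and $a_0>0$. Near $(y_0,a_0)$ there is a $C^2$ function $A(y,a)$
such that $A_a+H(-D_yA,y)=0$, $D_yA\ne0$ and $A(y,a)\ge\ell_a(y,x)$, with equality
at $(y_0,a_0)$.
\end{lemma}

\begin{proof}
Let $\gamma$ attain $\ell_{a_0}(y_0,x)$, with momentum $p(\cdot)$. As $\rho\to0$,
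\[
 D_pX(-\rho;z,p)=-\rho\big(D_p^2H(p,z)+o(1)\big),
\]
locally uniformly in $z$ and $p\ne0$. Fix $\rho\in(0,a_0)$ so small that this matrix
is invertible at $(z,p)=(\gamma(\rho),p(\rho))$. By the implicit function theorem,
for $(y,b)$ near $(y_0,\rho)$ there is a Hamiltonian trajectory from $y$ to $z$ in
time $b$. It depends in a $C^1$ way on $(y,b)$, and equals $\gamma|_{[0,\rho]}$ at
$(y_0,\rho)$. Let $J(y,b)$ be its action and $\pi(y,b)\ne0$ its initial momentum.
The first variation formula gives $D_yJ=-\pi$ and $J_b=-H(\pi,y)$, so $J$ is $C^2$.
By \eqref{E:dpp}, the function
$A(y,a):=J(y,a-a_0+\rho)+\ell_{a_0-\rho}(z,x)$ has the stated properties.
\end{proof}

\subsection{Proof of Proposition \ref{P:equivalence}}
Replacing $v$, $W$ and $H(p,y)$ by $-v$, $-W$ and $H(-p,y)$ exchanges sub- and
super-solutions in both senses. So we treat only super-solutions.

\medskip\noindent\emph{Viscosity implies Lax--Oleinik.}
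Let $W<k$ on $[s,t]$, and choose $t'>t$ with $W<k$ on $[s,t']$. For $\mu>0$ put
$\varphi(r)=\mu/(t'-r)$, so that $\varphi'>0$. Define
\[
 m(x):=\min_{y\in\RR^d,\ s\le r<t'}\big(v(y,r)+\ell_{k-W_r}(y,x)+\varphi(r)\big),
 \qquad m_0:=S(k-W_s)v(s)+\varphi(s).
\]
The minimum is attained, by \eqref{E:growth}. It suffices to show that $m\ge m_0$,
since taking $r=t$ and $\mu\to0$ then gives $S(k-W_t)v(t)\ge S(k-W_s)v(s)$.

Suppose that $O=\{m<m_0\}$ is not empty. It is open, because $m$ is upper
semicontinuous and $m_0$ is continuous. For $x\in O$ choose a minimizer
$(y_x,r_x)$; necessarily $r_x>s$. If $y_x\ne x$, take $A$ from Lemma
\ref{L:barrier} at $(y_x,k-W_{r_x})$. Then $U(y,\sigma)=-A(y,k-\sigma)$ solves
\eqref{E:classical}, and $v(y,r)-U(y,W_r)+\varphi(r)$ has a local minimum at
$(y_x,r_x)$. This gives $\varphi'(r_x)\le0$, which is false.

Thus $y_x=x$ and $m(x)=v(x,r_x)+\varphi(r_x)$ throughout $O$. Using
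$(x',r_{x'})$ as a competitor for $m(x)$, we get
\[
 m(x)\le m(x')+C|x-x'|^q\qquad\text{for all }x,x'\in O.
\]
Since $q>1$, $m$ is locally constant in $O$. But $m(y)\le v(y,r)+\varphi(r)$ for all
$y$ and all $r\in[s,t')$, so $v+\varphi$ has a local minimum at $(x,r_x)$. Testing
with $U=0$ gives $\varphi'(r_x)\le0$ again. Hence $O$ is empty.

\medskip\noindent\emph{Lax--Oleinik implies viscosity.}
Let $v(x,t)-U(x,W_t)-\zeta(t)$ have a local minimum at $(x_0,t_0)$, with value $0$.
For $s<t_0$ close to $t_0$, put $k=\max_{[s,t_0]}W+(t_0-s)$, so that $k\to W_{t_0}$
as $s\to t_0$. Along any Lipschitz curve in the domain of $U$, Fenchel's inequality
gives
\begin{equation}\label{E:Fenchel}
 \frac{d}{d\sigma}U(\gamma(\sigma),\sigma)\le H^*(\dot\gamma,\gamma),
\end{equation}
with equality if $\dot\gamma=D_pH(DU(\gamma,\sigma),\gamma)$. By Peano's theorem this
equation has a solution with $\gamma(W_{t_0})=x_0$. Put $z=\gamma(k)$. Then
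\[
 S(k-W_{t_0})v(t_0)(z)\le v(x_0,t_0)+\ell_{k-W_{t_0}}(x_0,z)\le U(z,k)+\zeta(t_0).
\]
On the other hand, $v$ is bounded, so only curves of bounded action matter in the
infimum defining $S(k-W_s)v(s)(z)$. By H\"older's inequality they have length
$O((k-W_s)^{1/q'})$, and so they stay near $x_0$. Parametrize them by $[W_s,k]$. The
inequality $v(y,s)\ge U(y,W_s)+\zeta(s)$ and \eqref{E:Fenchel} give
\[
 S(k-W_s)v(s)(z)\ge U(z,k)+\zeta(s).
\]
Definition \ref{D:LO} now yields $\zeta(s)\le\zeta(t_0)$. Therefore
$\zeta'(t_0)\ge0$. \qed

\subsection{Global test functions}\label{S:global}
Definition A.1 of \cite{Se} is worded with solutions of \eqref{E:classical} defined
on all of $\RR^d$ for a short time, starting from data in $C^2_b(\RR^d)$.
Proposition \ref{P:equivalence} also holds for this smaller class. The second
implication needs no change. The first used only $U=0$ and local $C^2$ solutions
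with $DU(y_0,\sigma_0)\ne0$ at the point of contact, and these can be made global as
follows.

Glue $U(\cdot,\sigma_0)$ to its tangent affine function with a cutoff on a small
ball about $y_0$. The result $\phi_1$ has bounded first and second derivatives, and
$\inf|D\phi_1|>0$. Take $g\in C^2_b(\RR)$ equal to the identity near $\phi_1(y_0)$,
with $g'>0$ and $|g''|\le Cg'$. Then $\phi=g\circ\phi_1$ lies in $C^2_b(\RR^d)$,
agrees with $U(\cdot,\sigma_0)$ near $y_0$, and satisfies $D\phi\ne0$ and
$|D^2\phi|\le C|D\phi|$.

On the characteristic issued from $(y,D\phi(y))$ the energy is constant, so $|P|$
stays comparable to $\nu=|D\phi(y)|$. By homogeneity, $(D_yX,\nu^{-1}D_yP)$ solves a
linear system with coefficients $O(\nu^{q'-1})=O(1)$ and bounded initial values.
Hence $D_yX=I+O(|\sigma-\sigma_0|)$ uniformly in $y$. The method of characteristics
therefore gives a global $C^2$ solution with datum $\phi$ for $\sigma$ near
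$\sigma_0$, and it coincides with $U$ near $(y_0,\sigma_0)$.

\end{document}
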